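\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Blocked phase domains at arbitrary coupling in chaotic maps on fractal networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Simulations have indicated that bistable chaotic maps on generalized Sierpinski gaskets stop coarsening at every coupling strength. We prove this for every embedding dimension $d\ge3$, every slope $1<\mu\le1.9$ of the local map and every coupling $\epsilon\in[0,1]$, and also for $d=2$ when $\mu\le3/2$. A single-phase subgasket of a fixed size keeps its phase forever away from its corners, whatever its surroundings do. Hence the persistence is bounded below uniformly in time and in system size, and domains remain confined. At the slope $\mu=1.9$ of the simulations, only the corner cells can change phase if $d\ge3$, a property that fails for $d=2$ at strong coupling. The proof also gives a periodic two-dimensional lattice with four neighbors per site on which the persistence stays positive for all couplings, so the effect does not require a fractal support.
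\end{abstract}
\maketitle

Coupled map lattices are among the simplest systems in which local chaos competes with spatial order \cite{Chaos}. They can be placed on any graph, which makes them a natural setting for asking how collective behavior depends on geometry. Sierpinski gaskets have served this purpose since the studies of synchronization and pattern formation by Cosenza and Kapral \cite{CK}.

When the local map has two symmetric chaotic attractors, the two phases form competing domains. On the square lattice, simulations show blocked domains at weak coupling and unbounded growth, with an algebraic decay of the persistence, above a threshold \cite{Chate,Chate2}. Tucci, Cosenza, and Alvarez-Llamoza \cite{TCA} found no such threshold on generalized Sierpinski gaskets (GSG), in simulations for one slope of the map and five embedding dimensions. They attributed the freezing to the small ratio of interface to volume on a fractal. A finite run, however, cannot distinguish a blocked wall from one that moves rarely. This matters because thermal fluctuations do restart the growth of pinned domains on fractals \cite{Marconi,Burioni}, and local chaos is a permanent source of fluctuations. The closest analytical results known to us concern weak coupling \cite{Just}, synchronized states under global coupling \cite{Global}, and nonchaotic bistable equations, where pinning follows from a comparison principle \cite{Keener,Hupkes}.

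This article proves that coarsening on GSG is arrested for all times, over the whole range of couplings and over an interval of slopes. We construct trapping regions that involve finitely many cells and withstand arbitrary forcing from the rest of the network. They play the role of the locally stable configurations that block zero-temperature Ising models \cite{NS}.

Let $d\ge2$ and $q=d+1$. The GSG of level $n$ has $N=q^n$ cells, labeled by the words of length $n$ on $\{0,\ldots,d\}$. The cells $(w\xi\eta^r)$ and $(w\eta\xi^r)$ are neighbors, for any prefix $w$, symbols $\xi\ne\eta$, and $r\ge0$. A \emph{block} of level $\ell$ consists of the $q^\ell$ cells that share their first $n-\ell$ symbols. Its \emph{corners} are the $q$ cells whose last $\ell$ symbols are equal, and its other cells are \emph{inner} cells. Only corners have a neighbor outside the block. A block of level one is a clique, so each cell has $d$ \emph{mates} in its clique and one \emph{partner} outside it.

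The states evolve by
\begin{equation}
x_{t+1}(i)=(1-\epsilon)f(x_t(i))+\frac{\epsilon}{q}\sum_{j\in{\cal N}_i}f(x_t(j)),
\label{cml}
\end{equation}
where ${\cal N}_i$ is the neighborhood of $i$ and $0\le\epsilon\le1$. The $q$ vertices of the whole gasket have no partner and use the weight $\epsilon/d$. This is the same as giving each vertex a fictitious partner whose value of $f$ is the mean over the mates of the vertex. The local map \cite{Chate} is odd, with
\begin{equation}
f(x)=\mu\min\{x,\tfrac23-x\}\quad(x\ge0),
\end{equation}
and $1<\mu<2$. Put $h=\mu/3$ and $m=\mu(2-\mu)/3$. The intervals $I^\pm=\pm[m,h]$ are invariant under $f$. The states remain in $[-h,h]$, where $f$ preserves signs.

The phase of a cell is the sign of its state, and a domain is a maximal connected set of cells with the same sign. The persistence $P_t$ is the fraction of cells that have kept their initial sign through time $t$ \cite{Derrida}. As in Ref.~\cite{TCA}, a uniformly chosen half of the cells starts in $I^+$ and the other half in $I^-$, any leftover cell being assigned at random. The distribution inside these intervals plays no role below.

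Our main result involves the coupling value
\begin{equation}
\epsilon_*=q^2\,\frac{(\mu-1)(2-\mu)}{\mu(3-\mu)} .
\end{equation}

\emph{Theorem.} Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $\epsilon\le\epsilon_*$, and either $d\ge3$ and $3/2\le\mu<2$, or $d=2$ and $\mu=1.9$;
\item[(ii)] $d=3$ and $3/2\le\mu\le1.9$;
\item[(iii)] $d\ge2$ and $1<\mu\le3/2$.
\end{enumerate}
Then there is an integer $\lambda\ge0$ with the following property. Take a block of level $\ell\ge\lambda+3$, and define its \emph{core} by removing the $q$ blocks of level $\lambda$ at its corners. If at some time the states of the block all lie in $I^+$, or all in $I^-$, then no cell of the core changes sign afterwards, whatever the states outside the block. In cases (i) and (ii), $\lambda=0$, so that only the corners can change sign. In case (iii),
\begin{equation}
2^\lambda\le8(\mu-1)^{-1/d_w},\qquad d_w=\frac{\log(d+3)}{\log2}.
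\label{width}
\end{equation}

For $\mu\ge3/2$, $\epsilon_*$ decreases with $\mu$, and it equals $9q^2/209$ at $\mu=1.9$. This exceeds one for $d\ge4$. The three cases therefore cover \emph{all $d\ge3$, all $\mu\in(1,1.9]$ and all $\epsilon\in[0,1]$}. They also cover all couplings for any $\mu<2$ once $d$ is large enough.

Two statistical consequences follow. Set $\ell=\lambda+3$ and $K=q^\ell$. As $n\to\infty$, the initial signs of any fixed number of cells become independent and unbiased. By Chebyshev's inequality, the fraction of blocks of level $\ell$ that start in a single phase tends to $2^{1-K}$ in probability. The core contains a fraction $1-q^{-2}\ge8/9$ of a block. Hence
\begin{equation}
\lim_{n\to\infty}\Pr\Big[\inf_{t\ge0}P_t\ge2^{-K}\Big]=1,
\label{pers}
\end{equation}
with $K$ bounded independently of $\epsilon$.

The second consequence is that domains stay confined. Choose a cell $i$ uniformly, and let $B_j$ be the block of level $j$ that contains it. Let $E_r$ be the event that, at some time, the domain of $i$ is not contained in $B_{\ell+2r}$. Then
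\begin{equation}
\limsup_{n\to\infty}\Pr[E_r]\le2(1-p)^r,\quad p=\frac dq\,2^{-qK}.
\label{conf}
\end{equation}
To see this, consider $j=\ell+2,\ell+4,\ldots,\ell+2r$. Call $B_j$ positively sealed if $B_{j-2}$ contains no corner of $B_j$ and the $q$ blocks of level $\ell$ at the corners of $B_j$ start in $I^+$. For different $j$ these events involve different symbols of $i$ and disjoint sets of cells. In the limit they are independent, each with probability $p$. A path from $i$ that leaves a sealed $B_j$ must cross one of the corner blocks between two of its corners, and so must meet its core. Thus only a positive domain can leave a positively sealed $B_j$. The same holds with the signs exchanged. The event $E_r$ therefore requires that one of the two kinds of seal be absent at all $r$ scales, which gives Eq.~(\ref{conf}).

We now prove the theorem. By symmetry, let the block lie in $I^+$ at $t=0$. We follow $y_t=f(x_t)$, which has the sign of $x_t$. All that we use about the exterior is that the partner of each corner supplies a value $y\in[-h,h]$. Put
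\begin{equation}
\alpha=\mu(1-\epsilon),\qquad\kappa=\mu\epsilon/q,
\end{equation}
so that $\alpha+q\kappa=\mu$ and $\kappa<1$. The case $\kappa=0$ is trivial.

For cases (i) and (ii), choose a scale $M>0$ and define
\begin{equation}
s=M\frac{y-m}{h-m},\quad g=(2-\mu)M,\quad H=\frac{3-\mu}{\mu-1}M.
\end{equation}
Then $-H\le s\le M$, and $y\in I^+$ means $s\ge0$. A prime denotes the next time step, and
\begin{equation}
\nu_i=\alpha s_i+\kappa\sum_{j\in{\cal N}_i}s_j .
\end{equation}
Call cell $i$ \emph{folded} in this step if $x_{t+1}(i)>1/3$. Since $f(x)\ge\mu x$ for $x\le1/3$, an unfolded cell satisfies
\begin{equation}
s_i'\ge g+\nu_i .
\label{unf}
\end{equation}
A folded cell has $s_i'=\mu M-\nu_i$, that is,
\begin{equation}
s_i'=\alpha(M-s_i)+\kappa\sum_{j\in{\cal N}_i}(M-s_j),
\label{fold}
\end{equation}
where every term is nonnegative. The proof rests on Eq.~(\ref{fold}): folding can send a cell to the bottom of $I^+$ only if its whole neighborhood was near the top. A neighbor in the opposite phase therefore prevents the most dangerous fluctuations.

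We show by induction on time that all inner cells have $s\ge0$. An inner cell that is not adjacent to a corner has $\nu_i\ge0$, and so $s_i'\ge0$. It remains to treat the mates of a corner. Denote the value of $s$ at the corner by $a$, and its values at the mates by $b_1,\ldots,b_d$. At every corner we add some inequalities to the induction hypothesis. All of them hold at $t=0$, when $s\ge0$ on the whole block.

Consider first case (i) with $d\ge3$, and take $M=1$. Then $g\le1/2$ and $H=(1+g)/(1-g)$, and $\epsilon\le\epsilon_*$ reads
\begin{equation}
\kappa H\le qg .
\label{cond}
\end{equation}
If $\kappa H\le g$, every mate has $\nu\ge-g$ and nothing more is needed. Assume $\kappa H>g$. Put $b_*=\infty$ if $2d\kappa\ge1$, and otherwise
\begin{equation}
b_*=\frac{\kappa H-g}{\mu-1-2\kappa}>0 .
\end{equation}
The added hypothesis is that, for each $j$,
\begin{equation}
a+db_j\ge0\quad\mbox{or}\quad b_j\ge b_* .
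\label{inv1}
\end{equation}
Equation~(\ref{cond}) gives $a'\ge\min\{0,\alpha a-dg\}$. If $\alpha<\kappa$, the bound $a\ge-dg/(1-\alpha)$ is therefore preserved as well.

Suppose that mate $j$ is unfolded, and let $b=\min_ib_i$. Since $\alpha+(d-1)\kappa=\mu-2\kappa$,
\begin{equation}
b_j'\ge g+(\mu-2\kappa)b+\kappa a .
\label{bj}
\end{equation}
If $b\ge b_*$, then $a\ge-H$ gives $b_j'\ge b_*$, as required. Otherwise $a+db\ge0$. The right side of Eq.~(\ref{bj}) is then nonnegative if $a\ge0$ or $\alpha\ge\kappa$. In the remaining case it is at least
\[
g+\frac{(\kappa-\alpha)a}{d}\ge g\,\frac{1-\kappa}{1-\alpha}>0 .
\]
Thus $b_j'\ge0$. If the corner is folded, $a'+db_j'\ge0$ follows at once. If it is not, then $a'\ge g-\kappa H+\alpha a+d\kappa b$, and
\[
a'+db_j'\ge qg-\kappa H+(\alpha+d\kappa)(a+db)\ge0 .
\]

Suppose now that mate $j$ is folded, so that $b_j'\ge0$. We may assume that $b_j'<b_*$ and that the corner is unfolded. With $\tau=1-a\in[0,1+H]$ and $\tau_i=1-b_i\in[0,1]$, Eqs.~(\ref{unf}) and (\ref{fold}) give
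\begin{align*}
a'&\ge2-\kappa(1+H)-\alpha\tau-\kappa\textstyle\sum_i\tau_i,\\
b_j'&\ge\kappa\tau+\alpha\tau_j+\kappa\textstyle\sum_{i\ne j}\tau_i .
\end{align*}
Consequently,
\begin{multline}
a'+db_j'\ge2-\kappa(1+H)\\
-(\alpha-d\kappa)\tau-(\kappa-d\alpha)\tau_j .
\label{mix}
\end{multline}
If $\alpha\le d\kappa$, the right side is at least $2-\kappa(2+H)$. This is positive, because
\[
\kappa(2+H)\le\frac{\mu(\mu+1)}{4(\mu-1)}<2\quad\mbox{for }\tfrac32\le\mu\le2 .
\]
If $\alpha>d\kappa$, the last term in Eq.~(\ref{mix}) can be dropped, and it suffices to show that
\begin{equation}
(\alpha-d\kappa)\tau+\kappa(1+H)\le2 .
\label{need}
\end{equation}
When $2d\kappa\ge1$, we use $\tau\le1+H=2/(\mu-1)$, which bounds the left side by $2(\mu-2d\kappa)/(\mu-1)\le2$. When $2d\kappa<1$, we have $H>g/\kappa>6g$, or $(1-2g)(1-3g)>0$. Hence $g<1/3$ and $H\le1+3g\le2$. From $\kappa\tau\le b_j'<b_*$ we obtain
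\[
\tau<\frac{H-g/\kappa}{1-g-2\kappa}\le\frac{1-3g}{1-g-2\kappa}\le\frac1{1-2\kappa}.
\]
Finally $\alpha-d\kappa\le2-7\kappa\le(2-3\kappa)(1-2\kappa)$, and Eq.~(\ref{need}) follows.

For $d=2$ and $\mu=1.9$, Eq.~(\ref{cond}) gives $\kappa\le27/110<1/4$. Thus $b_*$ is finite and positive, $\alpha>d\kappa$, and only Eq.~(\ref{need}) needs a new check. With $\tau$ replaced by $b_*/\kappa$ it becomes
\[
1.71/\kappa+40\kappa^2+\kappa\ge9.2 .
\]
This holds because $1.71/\kappa+40\kappa^2$ decreases on $(0,1/4]$ to the value $9.34$. Case (i) is proved.

In case (ii) we also use the support that the corner clique receives from the three adjacent cliques. For $d=3$ one has $\epsilon_*>1$ when $3/2\le\mu\le1.84$. We may therefore assume that $\mu=1.9-\delta$ with $0\le\delta\le0.06$, and that $\kappa H>4g$. Take $M=9$. Then
\[
g=0.9+9\delta,\qquad H\le11+24\delta<12.5,
\]
and it follows that
\[
\tfrac{3.6}{11}<\kappa\le0.475,\qquad\alpha\le1.9-4\kappa<0.6 .
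\]
We shall use repeatedly that $rg-\kappa H\ge0.9r-11\kappa$ for $r\ge2$.

Let $c_j$ be the value of $s$ at the partner of mate $j$, and let $D_j$ be the sum of $s$ over the three mates of that partner. The block has level at least three, so all these cells and their neighbors are inner cells. Put $S=a+b_1+b_2+b_3$. For brevity we name a cell by its value.

If cells $i$ and $j$ lie in one clique, with $i$ unfolded and $j$ folded, then
\begin{equation}
s_i'+s_j'\ge18+(\alpha-\kappa)(s_i-s_j)+\kappa(s_{i^*}-s_{j^*}),
\label{pair}
\end{equation}
where $i^*$ and $j^*$ are their partners. When $i$ is the corner, both differences lie in $[-21.5,9]$. The right side is then at least $\min\{18-21.5\alpha,\,18-30.5\kappa\}>0$. Once $b_j'\ge0$ is known, we thus have
\begin{equation}
a'+b_j'\ge0\quad\mbox{if $a$ or $b_j$ is folded.}
\label{reset}
\end{equation}
In particular, either $S'\ge0$, or the whole corner clique is unfolded and
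\begin{equation}
S'\ge3.6-11\kappa+\alpha S+\kappa\sum_{i=1}^3(S+c_i).
\label{S}
\end{equation}

For $\kappa\le0.4$, and hence $\alpha\ge0.24$, the added hypotheses are
\begin{equation}
S\ge-2,\qquad S+c_j\ge0\quad(j=1,2,3).
\label{inv2}
\end{equation}
Mate $j$ has $\nu=\kappa(S+c_j)-(\kappa-\alpha)b_j\ge-g$, because $\kappa-\alpha=5\kappa-\mu\le2-\mu$. Hence $b_j'\ge0$. If $S'\ge0$, Eq.~(\ref{inv2}) holds at the next step. Otherwise Eq.~(\ref{S}) applies and gives $S'\ge3.6-11\kappa-2\alpha\ge-2$. If $c_j$ is unfolded, then $c_j'\ge0.9+\alpha c_j$, and so $S'+c_j'\ge4.5-11\kappa>0$. If it is folded, then $c_j'\ge\alpha(9-c_j)$, and
\[
S'+c_j'\ge3.6-13\kappa-2\alpha+9\min\{\alpha,\kappa\}\ge0.08 .
\]

For $0.4\le\kappa\le0.475$, and hence $\alpha\le0.3$, define
\[
R_j=S-b_j+c_j,\qquad\Gamma_{jk}=2S+D_j+c_k .
\]
The added hypotheses are, for all $j,k\in\{1,2,3\}$,
\begin{equation}
a\ge-5,\quad S\ge-4,\quad R_j\ge-\tfrac53,\quad\Gamma_{jk}\ge0 .
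\label{inv3}
\end{equation}
They imply $S+c_j\ge-5/3$. Mate $j$ has $\nu=\alpha b_j+\kappa R_j>-0.9$, so $b_j'\ge0$. The first two conditions are preserved, since an unfolded corner has
\[
a'\ge g-\kappa H-5\alpha\ge9\kappa-8.6\ge-5,
\]
and Eq.~(\ref{S}) gives $S'\ge3.6-16\kappa-4\alpha=3.6-4\mu\ge-4$.

For the third condition it suffices to consider $R_1'=a'+b_2'+b_3'+c_1'$. By Eq.~(\ref{reset}) this is nonnegative unless $a$, $b_2$ and $b_3$ are all unfolded, in which case
\begin{multline*}
a'+b_2'+b_3'\ge2.7-11\kappa+\alpha(a+b_2+b_3)\\
+\kappa(2S+b_1+c_2+c_3).
\end{multline*}
If $c_1$ is unfolded, then $c_1'\ge0.9+\alpha c_1+\kappa D_1$, and
\begin{align*}
R_1'&\ge3.6-11\kappa+\alpha R_1+\kappa\Gamma_{12}\\
&\ge3.6-11\kappa-\tfrac53(1.9-4\kappa)\ge-1.625 .
\end{align*}
If $c_1$ is folded, then $c_1'\ge\kappa(9-b_1)$, and
\[
R_1'\ge2.7-\tfrac{16}3\kappa-5\alpha>-1.34 .
\]
Both bounds exceed $-5/3$.

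The last condition holds at the next step if $S'\ge0$, so we may use Eq.~(\ref{S}). Suppose first that the three cells in $D_j$ are unfolded. Then
\[
D_j'\ge2.7+(\alpha+2\kappa)D_j+3\kappa c_j .
\]
If $c_k$ is unfolded, we add $c_k'\ge0.9+\alpha c_k+\kappa D_k$ and find
\[
\Gamma_{jk}'\ge10.8-22\kappa+\alpha\Gamma_{jk}+2\kappa\Gamma_{jj}+\kappa\Gamma_{kj}>0 .
\]
If $c_k$ is folded, we use $c_k'\ge\kappa(9-b_k)$ and $\alpha\le\kappa$:
\begin{align*}
\Gamma_{jk}'&\ge9.9-13\kappa+(\alpha+2\kappa)\Gamma_{jj}+2\kappa R_k\\
&\ge9.9-\tfrac{49}3\kappa>0 .
\end{align*}

Suppose instead that some cell in $D_j$ is folded. Then $D_j'\ge2\kappa(9-c_j)$. If all three are folded, this follows from Eq.~(\ref{fold}). If not, Eq.~(\ref{pair}) shows that a folded and an unfolded cell together contribute at least $18-18\kappa\ge18\kappa$. Therefore
\[
\Gamma_{jk}'\ge7.2-4\kappa+2(\alpha+\kappa)S+2\kappa\sum_{i\ne j}(S+c_i)+c_k' .
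\]
If $c_k$ is unfolded, we insert $c_k\ge-S-5/3$ and $D_k\ge-S-(S+c_i)$, for one $i\ne j$, into the bound for $c_k'$. This gives
\begin{align*}
\Gamma_{jk}'&\ge8.1-9\kappa-\tfrac53\alpha+(\alpha+\kappa)S\\
&\ge8.1-13\kappa-\tfrac{17}3\alpha>0 .
\end{align*}
If $c_k$ is folded, then $b_k\le S-a\le S+5$ gives $c_k'\ge\kappa(4-S)$, and
\begin{align*}
\Gamma_{jk}'&\ge7.2-\tfrac{20}3\kappa+(2\alpha+\kappa)S\\
&\ge7.2-\tfrac{32}3\kappa-8\alpha\ge\tfrac{64}3\kappa-8>0 .
\end{align*}
Thus Eq.~(\ref{inv3}) is preserved, and case (ii) is proved.

In case (iii) the difficulty is a different one. As $\mu\to1$ the repulsion from $x=0$ weakens, and we must allow for walls that spread over many cliques. We use stationary barriers, as in Ref.~\cite{Keener}, and carry them from one scale to the next by the spectral decimation of the gasket \cite{Rammal,FS,CK}.

Let $\psi=1-y/m$, so that $\psi\le W=(3-\mu)/(2-\mu)\le3$. Put $\omega=(\mu-1)/\kappa$ and $\Delta\psi(i)=\sum_{j\in{\cal N}_i}[\psi(j)-\psi(i)]$. Since $f(x)\ge\min\{\mu x,m\}$ on $[-h,h]$,
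\begin{equation}
\psi'\le\max\{0,\ \psi+\kappa[(\Delta+\omega)\psi-\omega]\}.
\label{mono}
\end{equation}
The right side is nondecreasing in every component of $\psi$. An \emph{$\omega$-barrier} is a function $\phi\ge0$, defined on the block and its $q$ outer neighbors, such that $(\Delta+\omega)\phi\le\omega$ on the block. If its outer values are at least $W$, Eq.~(\ref{mono}) shows that $\psi\le\phi$ for all times. Cells with $\phi=0$ then remain positive.

Let $\phi$ equal $z$ on the outer neighbors, $a$ on the corners, $b$ on their mates, and zero elsewhere. The barrier conditions are
\[
z+db-(q-\omega)a\le\omega,\quad a-(2-\omega)b\le\omega,\quad b\le\omega .
\]
For every $q\ge3$ they have the following solutions $(z,a,b)$:
\begin{align*}
\phi_0&=(\omega,0,0),\\
\phi_1&=\omega\,(4-\omega,1,0),&&\omega\le3,\\
\phi_2&=\omega\,\big((2-\omega)(4-\omega),3-\omega,1\big),&&\omega\le2,\\
\phi_3&=(\tfrac94,\tfrac94,0),&&\tfrac94\le\omega\le\tfrac{9d}5 .
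\end{align*}
We have $z\ge3\ge W$ for $\phi_0$ if $\omega\ge3$, and for $\phi_1$ if $1\le\omega\le3$. For $\omega\le1$, the inequality $\omega\ge3(\mu-1)/\mu$ gives
\begin{equation}
W\le1+\frac{3-\omega}{3-2\omega}.
\label{W}
\end{equation}
This bound is convex in $\omega$ and equals $9/4$ and $3$ at $\omega=1/2$ and $1$. The value $z$ of $\phi_2$ is concave and equals $21/8$ and $3$ at those points. Hence all $\omega\ge1/2$ are covered, with $\lambda=1$.

Let $\omega<1/2$, so that $W\le9/4$ by Eq.~(\ref{W}). A block of the next level is obtained by replacing each cell $v$ with a clique of cells $(v,w)$, one for each neighbor $w$ of $v$, and taking $(w,v)$ as the partner of $(v,w)$. Given $\Phi$ on the coarser block and its outer neighbors, set
\begin{equation}
\phi(v,w)=(1-\beta)\Phi(v)+\beta\Phi(w),
\label{lift}
\end{equation}
with $\beta=1/(q+2-\omega)$. The same formula defines the new outer values. Summing over the mates and the partner of $(v,w)$ gives
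\[
\Delta\phi(v,w)=\beta\Delta\Phi(v)+[1-(q+2)\beta][\Phi(w)-\Phi(v)] .
\]
With $\tilde\omega=\omega(q+2-\omega)$, it follows that
\begin{equation}
(\Delta+\omega)\phi(v,w)=\beta\,(\Delta+\tilde\omega)\Phi(v).
\end{equation}
Since $\beta\tilde\omega=\omega$, Eq.~(\ref{lift}) turns an $\tilde\omega$-barrier into an $\omega$-barrier whenever $0<\omega\le q$. At each corner it preserves $z+a$ and multiplies $z-a$ by $1-2\beta\ge0$.

Put $\omega_0=\omega$ and $\omega_{j+1}=\omega_j(q+2-\omega_j)$, and let $L$ be the first index with $\omega_L\ge2/3$. Then $\omega_L<2d/3+14/9<9d/5$. We claim that there is an $\omega_L$-barrier with
\begin{equation}
z\ge a,\qquad z+a\ge9/2 .
\label{seed}
\end{equation}
If $\omega_L\le5/4$, take $\phi_2$. Here $z-a=\omega_L(5-5\omega_L+\omega_L^2)>0$. The sum $z+a=\omega_L(11-7\omega_L+\omega_L^2)$ is concave on $[2/3,5/4]$, with endpoint values $122/27$ and $305/64$. If $5/4\le\omega_L\le9/4$, take $\phi_1$, for which $z\ge a$ and $z+a=\omega_L(5-\omega_L)\ge75/16$. For larger $\omega_L$, take $\phi_3$.

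Applying Eq.~(\ref{lift}) $L$ times, with $\omega_{L-1},\ldots,\omega_0$ in turn, preserves Eq.~(\ref{seed}). The result is an $\omega$-barrier with $z\ge9/4\ge W$. If $\Phi$ vanishes on a cell and on its neighbors, then $\phi$ vanishes on the descendants of that cell and on their neighbors. The initial barrier has this property outside the corner blocks of level two, so we may take $\lambda=L+2$.

To bound $L$, note that $\omega_{j+1}\ge4\omega_j$ for $j<L$, whence $\sum_{j<L}\omega_j<8/9$. Therefore
\[
\tfrac23>\omega_{L-1}\ge\omega(q+2)^{L-1}\left(1-\tfrac8{45}\right),
\]
and $(d+3)^{L-1}<1/\omega<1/(\mu-1)$. This gives Eq.~(\ref{width}), in which $d_w$ is the walk dimension of the gasket. The proof of the theorem is complete.

Restrictions like those in cases (i) and (ii) are necessary for the conclusion $\lambda=0$. Start a block at $x=h$ and its outer neighbors at $x=-1/3$. After one step, $y/m$ equals $\mu-\kappa W$ at the corners and $\mu$ at the inner cells. After two steps, the mates of a corner have the sign of $\mu^2-\kappa^2W$, which is negative when
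\begin{equation}
\epsilon^2\,\frac{3-\mu}{2-\mu}>q^2 .
\end{equation}
For $\mu=1.9$ and $d=2$ this happens for $\epsilon>3/\sqrt{11}$. Thus, at $\mu=1.9$, all inner cells are protected for every coupling if and only if $d\ge3$. For general $d\ge3$ and $\mu\ge3/2$, this protection holds when $(\mu-1)(2-\mu)\ge2/[d(d+2)]$ and fails when $2-\mu<1/[d(d+2)]$. For $d=3$ it holds up to $\mu=1.9$ and fails above $29/15\approx1.933$.

The theorem also bears on the comparison with Euclidean lattices. Its proof applies to any network that contains blocks attached through one link at each corner. Replace every site of the square lattice by a block of level three with $d=3$, and attach the four bonds of the site to the four corners. The resulting lattice is periodic and two-dimensional, and each cell has four neighbors. A square region with $64r^2$ cells has $4r$ outgoing links, which is the Euclidean ratio of interface to volume. Nevertheless, for $\mu=1.9$, Eq.~(\ref{pers}) holds in the limit of large size with $K=64$, for every $\epsilon\in[0,1]$. The large-scale property invoked in Ref.~\cite{TCA} is therefore not needed to keep the persistence positive at this slope. Our proof uses self-similarity over many scales only as $\mu\to1$, and in the confinement bound (\ref{conf}).

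In summary, chaotic fluctuations can never destroy a sufficiently large single-phase block of a GSG with $d\ge3$, for any $1<\mu\le1.9$ and any coupling. The persistence stays positive and the domains stay confined for all times. For $d=2$ the same holds at all couplings if $\mu\le3/2$, and for $\epsilon\le81/209$ if $\mu=1.9$. Stronger couplings at $d=2$ and $\mu=1.9$ are the only parameter values simulated in Ref.~\cite{TCA} that we leave undecided. The bound (\ref{pers}) establishes positivity and is not meant as an estimate of $P_\infty$. We also do not claim that every cell outside the cores eventually stops changing sign. Equation~(\ref{conf}) shows that such changes, if they persist, cannot produce unbounded coarsening.

\end{document}
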